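\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{e}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clconv}{cl\,conv}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}

\title[Compact convex hulls of quadratics with indicators]{Compact convex hull descriptions for convex quadratic optimization problems with indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the convex hull of the epigraph of a convex quadratic function of $n$ variables with indicators. Wei, Atamt\"urk, G\'omez and K\"u\c{c}\"ukyavuz described this hull by one semidefinite constraint and a polytope with exponentially many vertices. We show that one doubly nonnegative matrix of order at most $4n+1$, with $\mathcal O(n)$ explicit linear constraints, suffices in two cases. In the first, the Hessian is any Stieltjes matrix and the continuous variables are nonnegative. In the second, the Hessian is supported on a star or is diagonal minus rank one, and the variables may be free. For stars, the polytope itself has no formulation of polynomial size. For every Stieltjes matrix with free variables, and hence for every tree, our formulation is within a factor of two of the hull, but it can be inexact on a path with four vertices. We also remove the technical condition from the general description for singular Hessians.
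\end{abstract}

\maketitle


\section{Introduction}

Let $Q\in\R^{n\times n}$ be positive semidefinite and let $Z\subseteq\{0,1\}^n$ be nonempty. Sparse regression, inference with graphical models and outlier detection all lead to optimization over the set
\[
X=\left\{(x,z,t)\in\R^n\times Z\times\R:\ t\ge x^\top Qx,\ x\circ(\ones-z)=0\right\},
\]
where $\ones$ is the vector of ones and $\circ$ is the entrywise product. The strongest convex relaxation of $X$ is its closed convex hull $\clconv(X)$. For $Q\succ0$, Wei et al.\ \cite[Theorem 1]{WAGK} proved that
\begin{equation}\label{eq:wagk}
\clconv(X)=\left\{(x,z,t):\ \exists W\text{ with }\begin{pmatrix}W&x\\x^\top&t\end{pmatrix}\succeq0,\ (z,W)\in P\right\}.
\end{equation}
Here $P$ is the convex hull of the points $(\hat\ones_S,\hat Q_S^{-1})$ with $\hat\ones_S\in Z$, where $\hat\ones_S$ is the indicator vector of $S$ and $\hat Q_S^{-1}$ is the inverse of the principal submatrix $Q_S$, padded with zeros. They also gave a description for singular $Q=FF^\top$, under a technical condition on $F$ and $Z$ \cite[Theorem 2]{WAGK}.

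The polytope $P$ has up to $2^n$ vertices, and optimization over $X$ is NP-hard. One therefore looks for classes of matrices for which \eqref{eq:wagk} can be replaced by a \emph{compact} description, that is, one of size polynomial in $n$. Such descriptions are known when $Q$ has fixed rank \cite{HG}, is tridiagonal \cite{LFGK}, or has a tridiagonal inverse \cite{LGA}. Choi et al.\ \cite{Choi} recently unified and extended these results with decision diagrams. If the support graph of $Q$ is a tree with $k$ leaves, their formulation has size $\mathcal O(n^{k+1})$. This bound is exponential already for a star, although the optimization problem can be solved in $\mathcal O(n^2)$ time on every tree \cite{BFGK}. For banded matrices, Fattahi and G\'omez \cite{FG} give compact inner approximations that are exact with high probability for random objectives.

A second tractable class consists of the \emph{Stieltjes} matrices, which are positive definite with nonpositive off-diagonal entries. Up to changing the signs of variables, it contains all positive definite matrices supported on trees. For this class the problem reduces to submodular minimization, with free or with nonnegative variables \cite{AG,GH}. Liu et al.\ \cite{LAGK} relax $P$ using polymatroid inequalities, one family for each of the $n!$ permutations. Their relaxation is exact when the objective coefficients of $x$ all have the same sign. With nonnegative variables, explicit hulls are known for $n=2$ \cite{AG,AB,HGA}. To our knowledge, no compact description of the hull was known for Stieltjes matrices with nonnegative variables, or for stars.

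\subsubsection*{Contributions and outline}
After the preliminaries in \S\ref{sec:prelim}, we show in \S\ref{sec:general} that a description of the form \eqref{eq:wagk} holds for every $Q\succeq0$ and every $Z$, with no further condition (Theorem~\ref{thm:general}).

The main results are in \S\ref{sec:compact}, where $Z=\{0,1\}^n$. We give a formulation with one semidefinite constraint of order at most $4n+1$ and $\mathcal O(n^2)$ linear constraints, only one of which depends on $Q$. It describes the convex hull in the following cases.
\begin{itemize}
\item $Q$ is a Stieltjes matrix and $x\ge0$ (Theorem~\ref{thm:stieltjes}).
\item $Q\succ0$ is supported on a star, or is a diagonal matrix minus $hh^\top$, and each variable is free or nonnegative (Theorem~\ref{thm:star}).
\end{itemize}

In \S\ref{sec:strength} we show that the result for stars cannot be obtained by describing $P$, since every linear or semidefinite lift of $P$ then has superpolynomial size. We also treat general Stieltjes matrices with free variables. For these, the formulation is within a factor of two of the hull, and it is exact for the objectives covered in \cite{LAGK} (Corollary~\ref{cor:two}). It is not always exact, and we determine the connected support graphs on which it is (Proposition~\ref{prop:path}). Whether another compact formulation is exact for all Stieltjes matrices with free variables, or for all trees, remains open.

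The formulation is a doubly nonnegative relaxation of a standard kind \cite{SA,Burer}; our contribution is the proof of its exactness. Splitting each indicator by sign follows G\'omez and Han \cite{GH}. Rounding to a chain of sets is the idea behind the Lov\'asz extension \cite{Lovasz}, and increments along such a chain also underlie the inequalities of \cite{LAGK}. Submodularity alone does not make relaxations of this kind exact. For submodular quadratic problems over a box, they are exact in dimension at most three \cite{BNW} but not in general \cite{ZW}.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$ and $\alpha_+=\max\{\alpha,0\}$. We write $\hat Q_S^\dagger$ for the pseudoinverse of $Q_S$ padded with zeros, and $\col(\cdot)$ for the column space. The \emph{support graph} of $Q$ has an edge $\{i,j\}$ whenever $i\ne j$ and $Q_{ij}\neq0$. It is a \emph{star} if one vertex lies on all edges. For $I\subseteq[n]$, let
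\[
X_I=\{(x,z,t)\in X:\ x_i\ge0\text{ for all }i\in I\},
\]
so that $X_\emptyset=X$. Given $a,b\in\R^n$, put
\[
\varphi(x)=x^\top Qx-2a^\top x,\qquad
\nu_I(Q,a,b)=\inf\{t-2a^\top x+b^\top z:\ (x,z,t)\in X_I\}.
\]
On the positive definite cone, $\nu_I$ is continuous in $Q$. Indeed, it is the minimum of finitely many values of strictly convex problems over fixed cones.

The next lemma is standard; compare \cite[Lemma 1]{FG}.

\begin{lemma}\label{lem:support}
A point $(x,z,t)$ belongs to $\clconv(X_I)$ if and only if $t-2a^\top x+b^\top z\ge\nu_I(Q,a,b)$ for all $a,b\in\R^n$. If $Q\succ0$, then $\conv(X_I)$ is closed.
\end{lemma}

\begin{proof}
In every valid linear inequality for $X_I$, written with $\ge$, the coefficient of $t$ is nonnegative. Since $t\ge0$ is valid, an inequality with coefficient zero is a limit of valid inequalities with positive coefficient. This proves the first claim.

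For the second, note that each point of $\conv(X_I)$ is a convex combination $\sum_S\lambda_S(x^S,\hat\ones_S,t^S)$ of points of $X_I$, with one point for each $S$. Along a convergent sequence, $\lambda_S\|x^S\|^2$ is bounded because $Q\succ0$. Pass to a subsequence on which each $\lambda_S$ converges, and on which $x^S$ converges whenever $\lim\lambda_S>0$. For the other sets $S$ we have $\lambda_Sx^S\to0$ and $t^S\ge0$. Hence the limit point lies in $\conv(X_I)$.
\end{proof}

\section{Convexification for arbitrary positive semidefinite matrices}\label{sec:general}

Let the columns of $H$ form a basis of the subspace
\[
\mathcal V=\{a\in\R^n:\ a_S\in\col(Q_S)\text{ for all }\hat\ones_S\in Z\},
\]
and let $P_H=\conv\{(\hat\ones_S,H^\top\hat Q_S^\dagger H):\hat\ones_S\in Z\}$.

\begin{theorem}\label{thm:general}
For every $Q\succeq0$ and every nonempty $Z\subseteq\{0,1\}^n$,
\[
\clconv(X)=\left\{(x,z,t):\ \exists W\text{ with }\begin{pmatrix}W&H^\top x\\x^\top H&t\end{pmatrix}\succeq0,\ (z,W)\in P_H\right\}.
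\]
\end{theorem}

\begin{proof}
The set on the right is convex, and it is closed because $P_H$ is compact. Its semidefinite constraint is equivalent to
\begin{equation}\label{eq:alpha}
t-2\alpha^\top H^\top x\ge-\alpha^\top W\alpha\qquad\text{for all }\alpha.
\end{equation}
The infimum of $\varphi$ over the vectors supported in $S$ is $-a^\top\hat Q_S^\dagger a$ if $a_S\in\col(Q_S)$, and it is $-\infty$ otherwise. Taking $a=H\alpha$, we see that each $(x,\hat\ones_S,t)\in X$ satisfies \eqref{eq:alpha} with $W=H^\top\hat Q_S^\dagger H$. This proves the inclusion $\subseteq$.

Conversely, let $(x,z,t,W)$ satisfy the constraints. If $a\notin\mathcal V$, then $\nu_\emptyset(Q,a,b)=-\infty$. If $a=H\alpha$, then $\nu_\emptyset(Q,a,b)$ is the minimum of the linear function $b^\top z-\alpha^\top W\alpha$ over $P_H$. In both cases $t-2a^\top x+b^\top z\ge\nu_\emptyset(Q,a,b)$, by \eqref{eq:alpha}. Lemma~\ref{lem:support} completes the proof.
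\end{proof}

\begin{remark}
For $Q\succ0$, the identity matrix is a valid choice of $H$ and gives \eqref{eq:wagk}. For $Q=FF^\top$ with $F$ of full column rank, the condition in \cite[Theorem 2]{WAGK} says that $\mathcal V=\col(F)$. It also appears as Assumption~1 in \cite{Choi}. When it holds, $H=F$ recovers \cite[Theorem 2]{WAGK}.
\end{remark}

\section{Convexification with a compact formulation}\label{sec:compact}

From now on, $Q\succ0$ and $Z=\{0,1\}^n$.

\subsection{The formulation}

Write $x=p-q$ and $z=u+v$, where $p,q\ge0$, and where the binary vectors $u$ and $v$ indicate which coordinates of $x$ may be positive and negative, respectively. Let
\[
w=(1,\ p,\ q,\ \ones-u,\ \ones-v),
\]
and let $M$ be a symmetric matrix variable that stands for $ww^\top$. For $i\in I$, we set $q_i=v_i=0$ and delete the entries $q_i$ and $1-v_i$ from $w$. Thus $M$ has order $4n+1-2|I|$.

Every polynomial $f$ of degree at most two in $(p,q,u,v)$ equals $w^\top Aw$ for a unique symmetric matrix $A$. We write $L(f)=\langle A,M\rangle$, which is linear in $M$. We call $M$ \emph{feasible} if
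\begin{subequations}\label{eq:dnn}
\begin{align}
&M\succeq0,\qquad M\ge0\text{ entrywise},\qquad L(1)=1,\\
&L\big(u_i(1-u_i)\big)=L\big(v_i(1-v_i)\big)=L(u_iv_i)=0,&&i\in[n],\\
&L\big(p_i(1-u_i)\big)=L\big(q_i(1-v_i)\big)=L(p_iq_i)=0,&&i\in[n].
\end{align}
\end{subequations}
The formulation is
\[
\cR_I=\Big\{(x,z,t):\ \exists\text{ feasible }M\text{ with }x=L(p-q),\ z=L(u+v),\ t\ge L\big((p-q)^\top Q(p-q)\big)\Big\}.
\]

If $M$ is feasible, then $L$ is nonnegative on squares of affine functions and on products of two entries of $w$. In particular, $L(u_i)=L(u_i^2)\ge0$, likewise $L(v_i)\ge0$, and $1-L(u_i+v_i)=L((1-u_i)(1-v_i))\ge0$.

\begin{proposition}\label{prop:criterion}
We have $\conv(X_I)\subseteq\cR_I$. Equality holds if and only if
\begin{equation}\label{eq:exact}
L\big(\varphi(p-q)\big)+b^\top L(u+v)\ge\nu_I(Q,a,b)
\end{equation}
for all $a,b\in\R^n$ and all feasible $M$.
\end{proposition}

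\begin{proof}
Given $(x,z,t)\in X_I$, let $p$ and $q$ be the positive and negative parts of $x$. Let $v$ be the indicator vector of $\{i:x_i<0\}$, and let $u=z-v$. Then $M=ww^\top$ is feasible, so $X_I\subseteq\cR_I$. Since $\cR_I$ is convex, the inclusion follows. The second claim is Lemma~\ref{lem:support}.
\end{proof}

To prove \eqref{eq:exact}, it suffices to find points $(x^k,z^k)$ that satisfy the indicator and sign constraints, and convex weights $\lambda_k$, such that
\begin{equation}\label{eq:round}
\sum_k\lambda_kz^k=L(u+v),\qquad\sum_k\lambda_k\varphi(x^k)\le L\big(\varphi(p-q)\big).
\end{equation}

\subsection{Stieltjes matrices with nonnegative variables}

\begin{theorem}\label{thm:stieltjes}
If $Q$ is a Stieltjes matrix, then $\clconv(X_{[n]})=\conv(X_{[n]})=\cR_{[n]}$.
\end{theorem}

\begin{proof}
Here $q=v=0$. Fix $a$ and a feasible $M$, and relabel so that $L(u_1)\ge\dots\ge L(u_n)$. For $k=0,\dots,n$, put $\lambda_k=L(u_k)-L(u_{k+1})$, with the conventions $u_0=1$ and $u_{n+1}=0$. Put $z^k=\hat\ones_{[k]}$. Then $\sum_k\lambda_kz^k=L(u)$.

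Let $x^k$ be the unique minimizer of $\varphi$ over the nonnegative vectors supported in $[k]$, and let $g^k=Qx^k-a$. The optimality conditions are
\begin{equation}\label{eq:kkt}
g^k_j\ge0\quad\text{and}\quad g_j^kx_j^k=0\qquad\text{for all }j\le k.
\end{equation}
Since the off-diagonal entries of $Q$ are nonpositive, the entrywise minimum and maximum satisfy
\[
\varphi(x^{k-1}\wedge x^k)+\varphi(x^{k-1}\vee x^k)\le\varphi(x^{k-1})+\varphi(x^k).
\]
The two vectors on the left are feasible for the problems that define $x^{k-1}$ and $x^k$, respectively. By uniqueness, $x^{k-1}\wedge x^k=x^{k-1}$. Hence $\Delta_k=x^k-x^{k-1}\ge0$.

We claim that
\begin{equation}\label{eq:signs}
(Q\Delta_k)_j\le0\ \text{ if }j\ne k,\qquad\qquad(Q\Delta_k)_j=0\ \text{ if }x_j^{k-1}>0.
\end{equation}
Let $j\neq k$. If $x_j^k=0$, then $(\Delta_k)_j=0$, and $(Q\Delta_k)_j\le0$ by the sign pattern of $Q$. If $x^k_j>0$, then $j<k$ and $(Q\Delta_k)_j=g^k_j-g_j^{k-1}=-g_j^{k-1}$. By \eqref{eq:kkt}, this is nonpositive, and it is zero if $x_j^{k-1}>0$. This proves \eqref{eq:signs}.

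For $\ell<k$ we have $0\le\Delta_\ell\le x^{k-1}$, so \eqref{eq:signs} gives $\Delta_\ell^\top Q\Delta_k=0$. Put $\beta_k=\Delta_k^\top Q\Delta_k$. By \eqref{eq:kkt} and orthogonality,
\[
\varphi(x^k)=-(x^k)^\top Qx^k=-\sum_{\ell\le k}\beta_\ell.
\]
Let $r=p-\sum_ku_k\Delta_k$. Using orthogonality again, together with $a=\sum_kQ\Delta_k-g^n$, we obtain the polynomial identity
\[
\varphi(p)+\sum_k\beta_ku_k^2=r^\top Qr-2\sum_{j,k}(Q\Delta_k)_j\,p_j(1-u_k)+2(g^n)^\top p.
\]
Apply $L$ to the right-hand side. The first term is nonnegative because $M\succeq0$. In the double sum, the terms with $j=k$ vanish, and the others contribute a nonnegative amount by \eqref{eq:signs}. The last term is nonnegative by \eqref{eq:kkt}. Therefore
\[
L(\varphi(p))\ge-\sum_k\beta_kL(u_k)=\sum_k\lambda_k\varphi(x^k),
\]
which is \eqref{eq:round}.
\end{proof}

\begin{remark}
The proof uses only some of the sign constraints on $M$. Explicitly, $(x,z,t)\in\conv(X_{[n]})$ if and only if $x\ge0$ and there are matrices $Y,V,U$ with
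\[
\begin{pmatrix}1&x^\top&z^\top\\x&Y&V\\z&V^\top&U\end{pmatrix}\succeq0,\quad
\diag(U)=z,\quad\diag(V)=x,\quad V\le x\ones^\top,\quad t\ge\langle Q,Y\rangle.
\]
The vectors $z^k$ with $\lambda_k>0$ are level sets of $z$. The theorem therefore extends to sets $Z$ defined by hierarchy constraints $z_i\le z_j$: one simply adds these constraints to the formulation.
\end{remark}

\subsection{Stars and diagonal-minus-rank-one matrices}

\begin{theorem}\label{thm:star}
Let $Q\succ0$. Suppose that the support graph of $Q$ is a star, or that $Q=D-hh^\top$ with $D$ diagonal and $h\in\R^n$. Then $\clconv(X_I)=\conv(X_I)=\cR_I$ for every $I\subseteq[n]$. In particular, $\clconv(X)=\cR_\emptyset$.
\end{theorem}

With free variables, a coordinate is first negative, then zero and then positive along the chain. The support thus shrinks as well as grows, and the increments are no longer orthogonal. We replace orthogonality by a scalar recursion, which we study first.

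\begin{definition}
A \emph{schedule} is a list of events $e=1,\dots,N$. Each event is an \emph{entry} or an \emph{exit}, and has a weight $\omega_e>0$, a center $\mu_e\in\R$ and an index $i(e)\in[n]$. For $k=0,\dots,N$, let $E_k$ consist of the entries $e\le k$ and the exits $e>k$, and put
\[
\psi_k(s)=s^2-\sum_{e\in E_k}\omega_e(s-\mu_e)^2,\qquad s\in\R.
\]
The schedule is \emph{monotone} if $\psi_k(s)=\kappa_k(s-s_k)^2+f_k$ with $\kappa_k>0$ for all $k$, and $s_0\le s_1\le\dots\le s_N$.
\end{definition}

We abbreviate $p_{i(e)}$ to $p_e$, and likewise for $q$, $u$ and $v$. Put $\zeta_e=u_e$ for an entry and $\zeta_e=1-v_e$ for an exit.

\begin{lemma}\label{lem:sweep}
Consider a monotone schedule and an affine function $y$ of $(p,q,u,v)$. Let
\[
\Phi=y^2+\sum_{\text{entries}}\omega_e\big[p_e^2-2p_e(y-\mu_e)\big]+\sum_{\text{exits}}\omega_e\big[q_e^2+2q_e(y-\mu_e)\big].
\]
Then $L(\Phi)\ge f_0+\sum_{e}(f_e-f_{e-1})L(\zeta_e)$ for every feasible $M$.
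\end{lemma}

\begin{proof}
Define affine functions $B_e$ by $B_0=0$ and
\[
B_e=\begin{cases}B_{e-1}+(s_e-s_{e-1})(1-u_e)&\text{if $e$ is an entry},\\[2pt]
(1-\rho_e)B_{e-1}+\rho_eq_e,\quad\rho_e=\omega_e/\kappa_e,&\text{if $e$ is an exit}.\end{cases}
\]
For an exit, $\kappa_e=\kappa_{e-1}+\omega_e$, so $0<\rho_e<1$. Hence each $B_e$ is a nonnegative combination of the functions $q_j$ and $1-u_j$. It follows that
\begin{equation}\label{eq:B}
L(p_iB_e)\ge0\quad\text{and}\quad L\big((1-v_i)B_e\big)\ge0\qquad\text{for all }i\text{ and }e.
\end{equation}
Put $A_e=y+B_e-s_e$. Let $T_e=\omega_e[p_e^2-2p_e(y-\mu_e)]$ for an entry, and $T_e=\omega_e(q_e+y-\mu_e)^2$ for an exit. Since $E_0$ is the set of all exits,
\[
\Phi=\psi_0(y)+\sum_eT_e=f_0+\kappa_0A_0^2+\sum_eT_e.
\]
As $L(\kappa_NA_N^2)\ge0$, the lemma follows by summing the inequalities
\begin{equation}\label{eq:step}
L\big(\kappa_{e-1}A_{e-1}^2+T_e\big)\ge L\big(\kappa_eA_e^2\big)+(f_e-f_{e-1})L(\zeta_e).
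\end{equation}
To prove \eqref{eq:step}, we drop the subscript $e$ from $\omega,\mu,\rho,p,q,u,v$, and write $B=B_{e-1}$.

\smallskip
$\bullet$ \emph{The event is an exit.} Put $\gamma=\mu-s_{e-1}$ and $\sigma=(1-\rho)\omega$. For all $\alpha$ and $\alpha'$,
\[
\kappa_{e-1}\alpha^2+\omega\alpha'^2=\kappa_e\big((1-\rho)\alpha+\rho\alpha'\big)^2+\sigma(\alpha'-\alpha)^2.
\]
Taking $\alpha=s-s_{e-1}$ and $\alpha'=s-\mu$ shows that $s_e=s_{e-1}+\rho\gamma$ and $f_e-f_{e-1}=\sigma\gamma^2$. In particular, $\gamma\ge0$. Taking $\alpha=A_{e-1}$ and $\alpha'=q+y-\mu$ gives
\[
\kappa_{e-1}A_{e-1}^2+T_e=\kappa_eA_e^2+\sigma(q-B-\gamma)^2.
\]
Write $q-B-\gamma=(q-B-\gamma v)-\gamma(1-v)$. The equations in \eqref{eq:dnn} yield
\[
L\big((q-B-\gamma)^2\big)=L\big((q-B-\gamma v)^2\big)+2\gamma L\big((1-v)B\big)+\gamma^2L(1-v).
\]
By \eqref{eq:B}, this is at least $\gamma^2L(1-v)$, which proves \eqref{eq:step}.

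\smallskip
$\bullet$ \emph{The event is an entry.} Now $\kappa_{e-1}=\kappa_e+\omega$. Put $\gamma=s_e-\mu$ and $\delta=s_e-s_{e-1}$. The equation $\psi_e'(s_e)=0$ reads $\kappa_{e-1}\delta=\omega\gamma$. Therefore
\[
f_e-f_{e-1}=\kappa_{e-1}\delta^2-\omega\gamma^2=-\omega\gamma(\gamma-\delta).
\]
Moreover, $A_{e-1}=A_e+\delta u$ and $y-\mu=A_e+\gamma-\delta(1-u)-B$. The equations in \eqref{eq:dnn} yield
\begin{align*}
L\big(\kappa_{e-1}A_{e-1}^2\big)&=L\big(\kappa_eA_e^2\big)+\omega L\big(A_e^2+2\gamma uA_e+\gamma\delta u\big),\\
L(T_e)&=\omega L\big(p^2-2pA_e-2\gamma p+2pB\big),\\
L\big((p-\gamma u-A_e)^2\big)&=L\big(p^2-2pA_e-2\gamma p+A_e^2+2\gamma uA_e+\gamma^2u\big).
\end{align*}
Hence the left-hand side of \eqref{eq:step} equals
\[
L\big(\kappa_eA_e^2\big)+\omega L\big((p-\gamma u-A_e)^2\big)+2\omega L(pB)-\omega\gamma(\gamma-\delta)L(u).
\]
The two middle terms are nonnegative, which proves \eqref{eq:step}.
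\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Fix $a$, $b$ and a feasible $M$. We prove \eqref{eq:exact} in four steps.

\smallskip
\emph{Step 1: Normalization.} Both sides of \eqref{eq:exact} are continuous in $Q\succ0$. A matrix supported on a star with center $1$ is a limit of matrices $D-hh^\top$: take $h_i=-Q_{1i}/h_1$ for $i\ne1$ and $D_{ii}=Q_{ii}+h_i^2$ for all $i$, and let $h_1\to\infty$. We may therefore assume that $Q=D-hh^\top$ and, after a perturbation, that $h$ has no zero entry.

The system \eqref{eq:dnn} is invariant under positive scaling of $(p_i,q_i)$, and under exchanging $(p_i,u_i)$ with $(q_i,v_i)$. Substituting $(h_i/D_{ii})x_i$ for $x_i$, we may thus assume that
\[
Q=\diag(d)-dd^\top,\qquad d>0,\qquad\textstyle\sum_id_i<1.
\]
Here $d_i=h_i^2/D_{ii}$, and the last inequality expresses $Q\succ0$. A sign constraint may now read $x_i\le0$, in which case $p_i=u_i=0$.

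Put $m_i=-a_i/d_i$. Then
\begin{equation}\label{eq:hub}
\varphi(x)=\min_{s\in\R}\Big\{s^2+\sum_id_i\big[x_i^2-2x_i(s-m_i)\big]\Big\},
\end{equation}
and the minimum is attained at $s=d^\top x$. Let $y=d^\top(p-q)$. Since $L(p_iq_i)=0$,
\begin{equation}\label{eq:split}
L\big(\varphi(p-q)\big)=L\Big(y^2+\sum_id_i\big[p_i^2-2p_i(y-m_i)\big]+\sum_id_i\big[q_i^2+2q_i(y-m_i)\big]\Big).
\end{equation}

\smallskip
\emph{Step 2: The chain.} Sort the $2n$ functions $1-v_i$ and $u_i$ as $\theta_1,\dots,\theta_{2n}$, so that $L(\theta_k)$ is nonincreasing. Let $i^-$ and $i^+$ be the positions of $1-v_i$ and $u_i$. Since $L(1-v_i)\ge L(u_i)$, we can break ties so that $i^-<i^+$. For $k=0,\dots,2n$, put $\lambda_k=L(\theta_k)-L(\theta_{k+1})$, where $\theta_0=1$ and $\theta_{2n+1}=0$.

Let $x^k$ minimize $\varphi$ subject to
\[
x_i\le0\ \text{ if }k<i^-,\qquad x_i=0\ \text{ if }i^-\le k<i^+,\qquad x_i\ge0\ \text{ if }k\ge i^+.
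\]
Let $z^k_i=0$ in the second case and $z_i^k=1$ otherwise. Then $\sum_k\lambda_kz^k=L(u+v)$. If $v_i=0$, then $\lambda_k=0$ for $k<i^-$. If $u_i=0$, then $\lambda_k=0$ for $k\ge i^+$. So every $x^k$ with $\lambda_k>0$ satisfies the sign constraints. By \eqref{eq:round}, it remains to show that the values $F_k=\varphi(x^k)$ satisfy
\begin{equation}\label{eq:goal}
L\big(\varphi(p-q)\big)\ge\sum_k\lambda_kF_k=F_0+\sum_{k=1}^{2n}(F_k-F_{k-1})L(\theta_k).
\end{equation}

Minimizing over $x$ first in \eqref{eq:hub} gives $F_k=\min_sG_k(s)$, where
\[
G_k(s)=s^2-\sum_{i:\,k\ge i^+}d_i(s-m_i)_+^2-\sum_{i:\,k<i^-}d_i(m_i-s)_+^2.
\]
Define $G_\tau$ for real \emph{times} $\tau\in[0,2n]$ by linear interpolation between consecutive integers. Each $G_\tau$ is continuously differentiable, and it is strongly convex because $\sum_id_i<1$. For fixed $s$, the derivative $G_\tau'(s)$ is continuous and nonincreasing in $\tau$. Hence the minimizer $s(\tau)$ of $G_\tau$ is continuous and nondecreasing.

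\smallskip
\emph{Step 3: The schedule.} Put $m_i^-=\max\{m_i,s(0)\}$ and $m_i^+=\min\{m_i,s(2n)\}$. For $s\in[s(0),s(2n)]$,
\begin{equation}\label{eq:centers}
(m_i-s)_+=(m_i^--s)_+\quad\text{and}\quad(s-m_i)_+=(s-m_i^+)_+.
\end{equation}
Each index $i$ receives exits of total weight $d_i$ with center $m_i^-$, and entries of total weight $d_i$ with center $m_i^+$. They are timed as follows.
\begin{enumerate}
\item[(a)] If $s(i^--1)\ge m_i^-$, the whole weight exits at one time $\tau\le i^--1$ with $s(\tau)=m_i^-$.
\item[(b)] Otherwise, the weight exits at the constant rate $d_i$ during $[i^--1,i^-]$.
\item[(c)] If $s(i^+)\le m_i^+$, the whole weight enters at one time $\tau\ge i^+$ with $s(\tau)=m_i^+$.
\item[(d)] Otherwise, the weight enters at the constant rate $d_i$ during $[i^+-1,i^+]$.
\end{enumerate}
The times in (a) and (c) exist by continuity. Cut the intervals in (b) and (d) at these times. A resulting piece of length $\ell>0$ becomes one event of weight $d_i\ell$. Listing all events in order of time, with ties broken arbitrarily, gives a finite schedule.

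During $[i^--1,i^-]$, the function $G_\tau$ and its derivative change only on $\{s<m_i\}$. During $[i^+-1,i^+]$, they change only on $\{s>m_i\}$. This has two consequences. In cases (a) and (c), the minimizer and the minimum of $G_\tau$ are constant on the interval in question. In case (b) we have $s(\tau)<m_i=m_i^-$ on the whole interval, and in case (d) we have $s(\tau)>m_i=m_i^+$ on the whole interval.

Let $\tau_e$ be the time at which event $e$ is completed, and let $\tau_0=0$. If $G_{\tau}$ changes between two consecutive events, it does so only in cases (a) and (c). We compare $\psi_e$ with $G_{\tau_e}$ at the point $s=s(\tau_e)$, using \eqref{eq:centers}.
\begin{itemize}
\item If an exit of index $i$ lies in $E_e$, then $s\le m_i^-$, and the total weight of these exits is the weight of $(m_i-s)_+^2$ in $G_{\tau_e}$. If none does, then that weight is zero or $s\ge m_i^-$.
\item If an entry of index $i$ lies in $E_e$, then $s\ge m_i^+$, and the total weight of these entries is the weight of $(s-m_i)_+^2$ in $G_{\tau_e}$. If none does, then that weight is zero or $s\le m_i^+$.
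\end{itemize}
Thus $\psi_e$ and $G_{\tau_e}$ have the same value and the same derivative at $s(\tau_e)$. All exits of an index precede all its entries, so $\kappa_e\ge1-\sum_id_i>0$. It follows that $s_e=s(\tau_e)$ and $f_e=\min G_{\tau_e}$. In particular, the schedule is monotone and $f_0=F_0$.

\smallskip
\emph{Step 4: Conclusion.} We have $m_i^+\le m_i\le m_i^-$ and $L(p_i),L(q_i)\ge0$. Hence \eqref{eq:split} gives $L(\varphi(p-q))\ge L(\Phi)$, where $\Phi$ is the function in Lemma~\ref{lem:sweep}.

An event $e$ of type (a) or (c) has its center at the current minimizer, so $f_e=f_{e-1}$. If the interval $[k-1,k]$ is of type (b) or (d), its pieces have $\zeta_e=\theta_k$, and their increments $f_e-f_{e-1}$ add up to $F_k-F_{k-1}$. Otherwise $F_k=F_{k-1}$. The bound of Lemma~\ref{lem:sweep} is therefore exactly \eqref{eq:goal}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:star} covers $x^\top Qx=\min_s\{cs^2+\sum_id_i(x_i-h_is)^2\}$ for $c>0$ and $d>0$. This is the loss of a regularized regression with one coefficient $s$, in which the variables $x_i$ absorb outliers. The theorem also covers every $3\times3$ matrix $Q\succ0$ with $Q_{12}Q_{13}Q_{23}\le0$. If this product is zero, the support graph is a star. If it is negative, the equations $h_ih_j=-Q_{ij}$ for $i\neq j$ have a real solution.
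\end{remark}

\section{Strength of the formulation}\label{sec:strength}

\subsection{Comparison with the polytope $P$}

The correlation polytope is $\mathrm{COR}_n=\conv\{zz^\top:z\in\{0,1\}^n\}$. Each of its linear extended formulations has at least $1.5^n$ inequalities \cite{KW}. Each of its semidefinite extended formulations has order $2^{\Omega(n^{2/13})}$ \cite{LRS}. These bounds carry over to $P$ for a star, although the hull has a lift of order $\mathcal O(n)$ with $\mathcal O(n^2)$ linear constraints by Theorem~\ref{thm:star}.

\begin{proposition}\label{prop:xc}
Let $x^\top Qx=x_0^2+\sum_{i=1}^n(x_i-x_0)^2$. Every linear extended formulation of $P$ has at least $1.5^n-1$ inequalities, and every semidefinite one has order $2^{\Omega(n^{2/13})}$.
\end{proposition}

\begin{proof}
Let $(z,W)$ be a vertex of $P$, and let $i\ne j$ be in $[n]$. If $z_0=0$, then $W_{00}=W_{0i}=W_{ij}=0$. If $z_0=1$, block inversion gives
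\[
(W_{00},W_{0i},W_{ij})=\frac{(1,\ z_i,\ z_iz_j)}{n+1-\sum_{\ell=1}^nz_\ell}.
\]
So the section $W_{00}=1$ of the cone generated by $P$ projects onto $\mathrm{COR}_n$.

Homogenize an extended formulation of $P$ with a variable $\lambda\ge0$, and add the equation $W_{00}=1$. Solutions with $\lambda=0$ are excluded: they would be recession directions, which project to zero because $P$ is bounded. We obtain an extended formulation of $\mathrm{COR}_n$ with one more inequality.
\end{proof}

\subsection{Stieltjes matrices with free variables}

\begin{corollary}\label{cor:two}
Let $Q$ be a Stieltjes matrix.
\begin{enumerate}
\item[(i)] If $(x,z,t)\in\cR_\emptyset$, then $(x,z,2t)\in\conv(X)$.
\item[(ii)] If $a\ge0$ or $a\le0$, then the minimum of $t-2a^\top x+b^\top z$ over $\cR_\emptyset$ equals $\nu_\emptyset(Q,a,b)$ for every $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $M$ certify that $(x,z,t)\in\cR_\emptyset$. Put $t^+=L(p^\top Qp)$ and $t^-=L(q^\top Qq)$. Since $L(p_iq_i)=0$, $L(p_iq_j)\ge0$ and $Q_{ij}\le0$ for $i\ne j$, we have $t\ge t^++t^-$. Theorem~\ref{thm:stieltjes}, applied to two principal submatrices of $M$, shows that
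\[
\big(L(p),L(u),t^+\big)\quad\text{and}\quad\big(L(q),L(v),t^-\big)
\]
lie in $\conv(X_{[n]})$. Note also that a point stays in $\conv(X)$ when $z$ is increased within $[0,1]^n$.

(i) Write the two points as expectations of independent random points $(x',z',t')$ and $(x'',z'',t'')$ of $X_{[n]}$. By the triangle inequality for the norm defined by $Q$, the point $(x'-x'',\ z'\vee z'',\ 2t'+2t'')$ lies in $X$. Its expectation is $(x,\bar z,\bar t)$ with $\bar z\le z$ and $\bar t\le2t$. The claim follows.

(ii) By symmetry, let $a\ge0$. The point $(L(p),z,t^+)$ lies in $\conv(X)$. Its objective value is at most that of $(x,z,t)$, because $t^+\le t$ and $a^\top L(q)\ge0$.
\end{proof}

The factor in (i) does not depend on $n$ or on the condition number of $Q$. By changing signs of variables, (i) also holds for every $Q\succ0$ supported on a tree. Part (ii) obtains the exactness result of \cite{LAGK} with $\mathcal O(n^2)$ inequalities. The next result shows that the factor cannot be replaced by one.

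\begin{proposition}\label{prop:path}
Let $\mathcal G$ be a connected graph. Then $\cR_\emptyset=\conv(X)$ for all Stieltjes matrices with support graph $\mathcal G$ if and only if $\mathcal G$ is a star or a triangle.
\end{proposition}

\begin{proof}
Stars and triangles are covered by Theorem~\ref{thm:star} and the remark after it. Every other connected graph contains a path with four vertices as a subgraph. We first treat this path. Let
\[
Q=\begin{pmatrix}2&-1&0&0\\-1&2&-1&0\\0&-1&2&-1\\0&0&-1&2\end{pmatrix},\qquad a=(1,-8,10,-8),\qquad b=(6,12,4,6).
\]
The values $\sum_{i\in S}b_i-a_S^\top Q_S^{-1}a_S$ are as follows, so $\nu_\emptyset(Q,a,b)=-46$.
\[
\begin{array}{c|cccccccc}
S&\emptyset&1&2&3&4&12&13&14\\
\text{value}&0&5.5&-20&-46&-26&-20&-40.5&-20.5\\\hline
S&23&24&34&123&124&134&234&1234\\
\text{value}&-40&-46&-46&-34.75&-46&-40.5&-46&-43.2
\end{array}
\]
For small $\varepsilon>0$, consider the following six weighted points. The first five violate the indicator constraints slightly.
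\[
\begin{array}{c|c|c|c}
\text{weight}&x&z&\varphi(x)+b^\top z+46\\\hline
1&(-2,-5,-2\varepsilon,-4)&(1,1,0,1)&4\varepsilon+8\varepsilon^2\\
1&(-2\varepsilon,-4,2\varepsilon,-4)&(0,1,0,1)&-20\varepsilon+16\varepsilon^2\\
1&(2\varepsilon,-3,2,-3)&(0,1,1,1)&8\varepsilon+8\varepsilon^2\\
1&(4\varepsilon,0,4,-2)&(0,0,1,1)&-8\varepsilon+32\varepsilon^2\\
1&(-4\varepsilon,0,5,0)&(0,0,1,0)&8\varepsilon+32\varepsilon^2\\
\varepsilon&(-2,-4,2,-3)&(1,1,1,1)&4
\end{array}
\]
At each point, set $(p_i,q_i,u_i,v_i)=(0,-x_i,0,z_i)$ for $i\ne3$, and $(p_3,q_3,u_3,v_3)=(x_3,0,z_3,0)$. Let $M$ be the weighted average of the six matrices $ww^\top$. Then $M\succeq0$ and $L(1)=1$.

Only constraints of \eqref{eq:dnn} that involve $q_1$ or $p_3$ can fail. Apart from products with identically zero functions, each entry of $M$ that involves them is positive at $\varepsilon=0$, with five exceptions. Their weighted sums are
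\[
\begin{array}{ccccc}
q_1(1-v_1)&p_3(1-u_3)&q_1(1-v_2)&q_1(1-v_4)&q_1p_3\\\hline
0&0&0&4\varepsilon&4\varepsilon^2
\end{array}
\]
Thus $M$ is feasible for small $\varepsilon$. The left-hand side of \eqref{eq:exact} equals $-46+(96\varepsilon^2-4\varepsilon)/(5+\varepsilon)$, which is below $-46$ when $\varepsilon<1/24$. Hence $\cR_\emptyset\ne\conv(X)$.

For a general $\mathcal G$, place this example on a path with four vertices. On the other vertices, let the diagonal of $Q$ be one, and set $a,b,p,q,u,v$ to zero. Give the other edges a small negative entry in $Q$. By continuity, \eqref{eq:exact} still fails.
\end{proof}

\section{Conclusion}

One explicit doubly nonnegative formulation describes the convex hull for Stieltjes matrices with nonnegative variables, and for stars and diagonal-minus-rank-one matrices with free variables. Proposition~\ref{prop:xc} shows that the hull can be much simpler than the polytope $P$, so lower bounds for $P$ do not rule out compact convexifications.

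We have not found a compact exact description for all Stieltjes matrices with free variables, or for all trees. Corollary~\ref{cor:two} gives one up to a factor of two. Proposition~\ref{prop:path} shows that closing this gap requires a different formulation, but it does not exclude one.

\begin{thebibliography}{99}

\bibitem{AB}
K.~M. Anstreicher and S.~Burer.
Quadratic optimization with switching variables: The convex hull for $n=2$.
\emph{Mathematical Programming}, 188:421--441, 2021.

\bibitem{AG}
A.~Atamt\"urk and A.~G\'omez.
Strong formulations for quadratic optimization with M-matrices and indicator variables.
\emph{Mathematical Programming}, 170:141--176, 2018.

\bibitem{BFGK}
A.~Bhathena, S.~Fattahi, A.~G\'omez, and S.~K\"u\c{c}\"ukyavuz.
A parametric approach for solving convex quadratic optimization with indicators over trees.
\emph{Mathematical Programming}, 2025.

\bibitem{Burer}
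S.~Burer.
On the copositive representation of binary and continuous nonconvex quadratic programs.
\emph{Mathematical Programming}, 120:479--495, 2009.

\bibitem{BNW}
S.~Burer, K.~Natarajan, and R.~Willemsen.
On the semidefinite representability of continuous quadratic submodular minimization with applications to pricing and moment problems.
arXiv:2504.03996, 2025.

\bibitem{Choi}
S.~Choi, S.~Fattahi, A.~G\'omez, S.~Han, and L.~Lozano.
Convexification of mixed-integer quadratic optimization via decision diagrams.
arXiv:2608.22815, 2026.

\bibitem{FG}
S.~Fattahi and A.~G\'omez.
Probabilistically exact convexification of mixed-integer quadratic optimization with indicators.
arXiv:2611.15492, 2026.

\bibitem{GH}
A.~G\'omez and S.~Han.
Convex submodular minimization with indicator variables.
Preprint, 2025.

\bibitem{HG}
S.~Han and A.~G\'omez.
Compact extended formulations for low-rank functions with indicator variables.
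arXiv:2110.14884, 2021.

\bibitem{HGA}
S.~Han, A.~G\'omez, and A.~Atamt\"urk.
$2\times2$-convexifications for convex quadratic optimization with indicator variables.
\emph{Mathematical Programming}, 202:95--134, 2023.

\bibitem{KW}
V.~Kaibel and S.~Weltge.
A short proof that the extension complexity of the correlation polytope grows exponentially.
\emph{Discrete \& Computational Geometry}, 53:397--401, 2015.

\bibitem{LGA}
J.~Lee, A.~G\'omez, and A.~Atamt\"urk.
Convexification of multi-period quadratic programs with indicators.
Preprint, 2024.

\bibitem{LRS}
J.~R. Lee, P.~Raghavendra, and D.~Steurer.
Lower bounds on the size of semidefinite programming relaxations.
In \emph{Proceedings of STOC}, pages 567--576, 2015.

\bibitem{LAGK}
P.~Liu, A.~Atamt\"urk, A.~G\'omez, and S.~K\"u\c{c}\"ukyavuz.
Polyhedral analysis of quadratic optimization problems with Stieltjes matrices and indicators.
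\emph{Mathematical Programming}, 2025. arXiv:2404.04236.

\bibitem{LFGK}
P.~Liu, S.~Fattahi, A.~G\'omez, and S.~K\"u\c{c}\"ukyavuz.
A graph-based decomposition method for convex quadratic optimization with indicators.
\emph{Mathematical Programming}, 200:669--701, 2023.

\bibitem{Lovasz}
L.~Lov\'asz.
Submodular functions and convexity.
In \emph{Mathematical Programming: The State of the Art}, pages 235--257. Springer, 1983.

\bibitem{SA}
H.~D. Sherali and W.~P. Adams.
A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems.
\emph{SIAM Journal on Discrete Mathematics}, 3:411--430, 1990.

\bibitem{WAGK}
L.~Wei, A.~Atamt\"urk, A.~G\'omez, and S.~K\"u\c{c}\"ukyavuz.
On the convex hull of convex quadratic optimization problems with indicators.
\emph{Mathematical Programming}, 204:703--737, 2024. arXiv:2201.00387.

\bibitem{ZW}
J.~Zhang and G.~Wang.
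On the $\Omega(n)$ SDP relaxation gap for submodular box-constrained quadratic programming.
arXiv:2609.03617, 2026.

\end{thebibliography}

\end{document}
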